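\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\DD{\mathbb D}
\def\BB{\mathbb B}
\def\CC{\mathbb C}

\begin{document}
\title[Extremal frames and the squeezing function]{On extremal frames and the squeezing function of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the squeezing function of a convex domain in $\CC^n$ containing no complex lines is at least $1/(100\sqrt n)$. The order $1/\sqrt n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

As a tool for comparing the classical invariant metrics, K.~Liu, X.~Sun and S.-T.~Yau \cite{LSY} and S.-K.~Yeung \cite{Yeu} considered domains which can be placed biholomorphically between two concentric balls of fixed radii, with any prescribed point going to the center. The best ratio of the radii is the \textit{squeezing function} of F.~Deng, Q.~Guan and L.~Zhang \cite{DGZ}. For a domain $D\subset\CC^n$ and $q\in D$, its value $\sigma_D(q)$ is the supremum of all $\rho$ for which there is an injective holomorphic map $F$ with
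$$
F(q)=0,\qquad \rho\BB_n\subset F(D)\subset\BB_n.
$$
Here $\BB_n$ is the Euclidean unit ball; the unit disc is denoted by $\DD$.

Let $\kappa_n$ be the infimum of $\sigma_D(q)$ over all convex domains $D\subset\CC^n$ containing no complex lines and all $q\in D$. Let $\widetilde\kappa_n$ be the same infimum over the larger class of $\CC$-convex domains containing no complex lines. (A domain is $\CC$-convex if its non-empty intersections with complex lines are connected and simply connected.) The inequality $\kappa_n>0$ goes back to S.~Frankel \cite{Fra}; see also K.-T.~Kim and L.~Zhang \cite{KZ}. It is used, for example, in the recent rigidity theorem for finite-volume quotients of convex domains \cite{KLW}. N.~Nikolov and L.~Andreev \cite{NA} proved that $\widetilde\kappa_n>0$. The best general bounds known to us are those of G.~Bharali and N.~Nikolov \cite{BN}, who estimated both constants from below by quantities of order $2^{-n}/\sqrt n$. On the other hand, the polydisc shows that $\kappa_n\le1/\sqrt n$, and by John's theorem \cite{Joh} no balanced convex domain is worse at its center. So an exponential gap is left, and the problem is to find the true order of $\kappa_n$. We solve this problem here.

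We first describe the extremal system behind the earlier bounds, and then the one we shall use. Assume that $q=0$.

(a) \textit{Minimal basis} (cf.~\cite{NPZ,NPT}). Let $p_1=s_1e_1$, $\|e_1\|=1$, be a point of $\partial D$ nearest to $0$. Once $e_1,\dots,e_{k-1}$ are chosen, let $p_k=s_ke_k$, $\|e_k\|=1$, be a point of $\partial D$ nearest to $0$ among those orthogonal to $e_1,\dots,e_{k-1}$. If $D$ is convex and $\{\Ree\lambda_k=1\}$ is a supporting hyperplane at $p_k$, with $\lambda_k$ complex linear, then
$$
\lambda_k(e_j)=0,\quad j=k+1,\dots,n.\eqno(*)
$$
This triangularity was singled out by N.~Nikolov, P.~Pflug and P.~J.~Thomas \cite{NPT}. They showed that it may fail for the so-called maximal basis, and they compared the two bases by expanding determinants. By $(*)$, the Cayley transforms $\lambda_k/(2-\lambda_k)$ embed $D$ into $\DD^n$. The estimate of the inner radius of the image involves the inverse of a triangular matrix, and this is the source of the factor $2^{-n}$.

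(b) \textit{Maximal frame}. Let $P$ be a compact set of linear functionals which spans the dual of $\CC^n$, and let $N\ge n$. Choose $\ell_1,\dots,\ell_N\in P$, not necessarily distinct, so that the Hermitian form $\sum_{i=1}^N|\ell_i(z)|^2$ has the largest possible determinant. We call such a system a \textit{maximal $N$-frame} in $P$. The maximum is positive, so after a linear change of coordinates
\begin{equation}\label{frame}
\ell_i(z)=\langle z,u_i\rangle,\qquad \sum_{i=1}^N|\langle z,u_i\rangle|^2=\|z\|^2.
\end{equation}
For $P$ we shall take the functionals which define hyperplanes not meeting $D$.

We keep the scheme of (a): an extremal system of hyperplanes, controlled by a determinant, leads to a triangular embedding. But we use $2n$ hyperplanes instead of $n$, and the embedding is triangular only with respect to two blocks of variables. The result is the following.

\begin{Theorem}\label{main}
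For every $n\ge1$,
$$
\frac1{100\sqrt n}\le\kappa_n\le\frac1{\sqrt n}\qquad\text{and}\qquad\widetilde\kappa_n\ge\frac1{4n+2\sqrt n}.
$$
\end{Theorem}

Thus, up to an absolute constant, John's theorem holds at every point of every convex domain without complex lines, if linear maps are replaced by biholomorphic ones. We have not tried to optimize the number $100$, and we do not determine the exact value of $\kappa_n$. For $\CC$-convex domains the theorem replaces an exponential bound by a polynomial one, but the exact order of $\widetilde\kappa_n$ remains open.

In section 2 we show by an example that the embedding from (a) really loses an exponential factor, and we recall the upper bound. The lower bounds are proved in section 3.

\section{An Example}

Let $n\ge2$. For $z\in\CC^n$ put $t_k=2^{-k}z_k$ and $\lambda_k=t_k-\frac12\sum_{j<k}t_j$. Consider the bounded convex domain
$$
D:=\{z\in\CC^n:\Ree\lambda_k<1,\ |t_k|<2,\ k=1,\dots,n\}.
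$$

\begin{Lemma}
The only minimal basis of $D$ at $0$ is the standard one. Moreover, $p_k=2^ke_k$, and $\{\Ree\lambda_k=1\}$ is the only supporting hyperplane at $p_k$.
\end{Lemma}

\begin{proof}
Restrict the functionals to $H=\{z_1=\dots=z_{m-1}=0\}$. Then $\lambda_k=0$ for $k<m$ and $\lambda_m=2^{-m}z_m$. For $k>m$, the square of the norm of $\lambda_k$ on $H$ is
$$
4^{-k}+\frac14\sum_{j=m}^{k-1}4^{-j}<4^{-m}.
$$
Also $|t_k|\le1$ if $z\in H$ and $\|z\|\le2^m$. Hence on the closed ball of radius $2^m$ in $H$ all the defining inequalities hold strictly, with the single exception of $\Ree\lambda_m=1$ at the point $2^me_m$. The lemma follows by induction on $m$.
\end{proof}

So the embedding given by (a) is $\Phi=(\lambda_k/(2-\lambda_k))_{k=1}^n$.

\begin{Proposition}
$\Phi(D)$ does not contain the ball $2(2/3)^{n-2}\BB_n$.
\end{Proposition}

\begin{proof}
Define $z$ by $\lambda_1=-4(2/3)^{n-2}$ and $\lambda_2=\dots=\lambda_n=0$. Then $t_n=\frac12(3/2)^{n-2}\lambda_1=-2$, so $z\notin D$. Since $\Phi$ is injective on the set where all $\Ree\lambda_k<1$, we have $\Phi(z)\notin\Phi(D)$. But $\|\Phi(z)\|<|\lambda_1|/2$.
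\end{proof}

The upper bound in Theorem \ref{main} is well known (cf.~\cite{Kub}). Indeed, let $F$ be injective and holomorphic, with $F(0)=0$ and $\rho\BB_n\subset F(\DD^n)\subset\BB_n$. The Schwarz lemma, applied to $F$ and $F^{-1}$, shows that $T=F'(0)$ satisfies $\rho\BB_n\subset T(\DD^n)\subset\BB_n$. The first inclusion gives $\|Te_j\|\ge\rho$. Averaging $\|Tz\|^2$ over the torus, we get $\sum_j\|Te_j\|^2\le1$ from the second one. Hence $\rho\le1/\sqrt n$.

\section{Estimates and embeddings}

Let $D\subset\CC^n$ be a $\CC$-convex domain containing no complex lines, and let $0\in D$. We shall use two standard facts (cf.~\cite[Section 2.3]{APS}, \cite[Section 4.6]{Hor}). Every point outside $D$ lies on a complex hyperplane which misses $D$, and the image of $D$ under a non-zero linear functional is simply connected. Define the following sets of linear functionals:
$$
D^\ast:=\{\ell:\ell\ne1\text{ on }D\},\qquad D^\circ:=\{\ell:\Ree\ell<1\text{ on }D\}.
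$$
Both are compact, because $D$ is a neighborhood of $0$ and non-zero functionals are open maps. The set $D^\circ$ is convex and contains $0$. Let $P=D^\ast$ or, if $D$ is convex, $P=D^\circ$. By separation,
\begin{equation}\label{sep}
z\in D\quad\text{whenever}\quad|\ell(z)|<1\text{ for all }\ell\in P.
\end{equation}
In particular, the functionals in $P$ have no common zero other than $0$, since otherwise $D$ would contain a complex line. So maximal frames in $P$ exist.

The first lemma is an exchange argument known in the theory of optimal designs (cf.~\cite{MSTX,BMV}). For $N=n$ it goes back to Auerbach. We write $uu^\ast$ for the operator $z\mapsto\langle z,u\rangle u$. Then \eqref{frame} means that $\sum u_iu_i^\ast=I$, and by duality
\begin{equation}\label{synth}
\Big\|\sum_{i=1}^Na_iu_i\Big\|^2\le\sum_{i=1}^N|a_i|^2,\quad a\in\CC^N.
\end{equation}

\begin{Lemma}\label{exch}
Let $\ell_1,\dots,\ell_N$ be a maximal $N$-frame in $P$, and choose coordinates as in \eqref{frame}. Then
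$$
|\ell(z)|^2\le\frac n{N-n+1}\|z\|^2,\quad\ell\in P,\ z\in\CC^n.
$$
\end{Lemma}

\begin{proof}
Let $\ell=\langle\cdot,u\rangle\in P$. Replacing $\ell_i$ by $\ell$ cannot increase the determinant, so
$$
1\ge\det(I-u_iu_i^\ast+uu^\ast)=(1-\|u_i\|^2)(1+\|u\|^2)+|\langle u,u_i\rangle|^2.
$$
Sum over $i$. Since $\sum\|u_i\|^2=\tr I=n$, we obtain
$$
N\ge(N-n)(1+\|u\|^2)+\|u\|^2,
$$
which is the desired inequality.
\end{proof}

The case $N=n$ already gives polynomial bounds. The passage from the functionals to the embedding is the same as in \cite{NA,BN}.

\begin{Proposition}\label{poly}
One has $\sigma_D(0)\ge1/(4n+2\sqrt n)$. If $D$ is convex, then $\sigma_D(0)\ge1/(2n+\sqrt n)$.
\end{Proposition}

\begin{proof}
Take a maximal $n$-frame in $D^\ast$ as coordinates, $z_j=\ell_j(z)$. By Lemma \ref{exch} and \eqref{sep}, $D\supset n^{-1/2}\BB_n$. The domain $\ell_j(D)$ is simply connected and omits $1$. Let $f_j:\DD\to\ell_j(D)$ be a conformal map with $f_j(0)=0$. By Koebe's theorems,
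$$
|f_j(\zeta)|\le\frac{4|\zeta|}{(1-|\zeta|)^2}.
$$
The map $\Phi(z)=(f_j^{-1}(z_j))_{j=1}^n$ embeds $D$ into $\DD^n\subset\sqrt n\,\BB_n$. Put $\rho=1/(4\sqrt n+2)$. If $\|\omega\|<\rho$, then the point $z=(f_j(\omega_j))_{j=1}^n$ satisfies
$$
\|z\|<\frac{4\rho}{(1-\rho)^2}<\frac1{\sqrt n}.
$$
Hence $\Phi(D)\supset\rho\BB_n$ and $\sigma_D(0)\ge\rho/\sqrt n$.

If $D$ is convex, use $D^\circ$ and the maps $f_j(\zeta)=2\zeta/(1+\zeta)$ of $\DD$ onto the half-plane $\{\Ree<1\}$. Then the same argument works with $\rho=1/(2\sqrt n+1)$.
\end{proof}

For $N=2n$, Lemma \ref{exch} puts the whole unit ball inside $D$. But now there are more functionals than coordinates, and the difficulty is to combine them into an injective bounded map to $\CC^n$. To this end we split off a well-conditioned block of about $n/4$ variables.

The next lemma is a case of the restricted invertibility theorem of J.~Bourgain and L.~Tzafriri \cite{BT}, in the form due to D.~A.~Spielman and N.~Srivastava \cite{SS}. Since we need complex scalars, we include the barrier argument of \cite{SS}.

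\begin{Lemma}\label{rinv}
Let $u_1,\dots,u_{2n}\in\CC^n$ satisfy $\sum u_iu_i^\ast=I$, and let $1\le r\le n/4$. Then there are indices $i_1,\dots,i_r$ such that
$$
\Big\|\sum_{k=1}^rt_ku_{i_k}\Big\|^2\ge\frac18\|t\|^2,\quad t\in\CC^r.
$$
\end{Lemma}

\begin{proof}
Put $\delta=1/(2n)$ and $b_k=1/4-k\delta$, so that $b_k\ge1/8$ for $k\le r$. We choose the indices inductively in such a way that $A_k=\sum_{j\le k}u_{i_j}u_{i_j}^\ast$ has $k$ eigenvalues greater than $b_k$ (the other ones are then zero) and
$$
\tr(A_k-b_kI)^{-1}\le-4n.
$$
This suffices, because $A_r$ has the same non-zero eigenvalues as the Gram matrix of $u_{i_1},\dots,u_{i_r}$. Both conditions hold for $A_0=0$.

Assume that they hold for some $k<r$. Write $A=A_k$, $b=b_k$, $b'=b_{k+1}$ and $R=(A-b'I)^{-1}$. Summing over the eigenvalues $\alpha$ of $A$, we have
$$
\Delta:=\tr(A-bI)^{-1}-\tr R=\sum_\alpha\frac\delta{(\alpha-b)(\alpha-b')}\ge\frac{(n-k)\delta}{bb'}>0.
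$$
Since $(n-k)\delta\ge b$, it follows that
$$
\tr R^2-\frac\Delta\delta=-\sum_\alpha\frac\delta{(\alpha-b)(\alpha-b')^2}\le\frac{(n-k)\delta}{bb'^2}\le\Delta^2.
$$
On the other hand, $2n+\tr R\le-2n-\Delta=-1/\delta-\Delta$. Hence
$$
\sum_{i=1}^{2n}\Big(\|Ru_i\|^2+\Delta\big(1+\langle Ru_i,u_i\rangle\big)\Big)=\tr R^2+\Delta(2n+\tr R)\le0.
$$
Choose $i_{k+1}$ so that the corresponding term on the left is not positive, and put $u=u_{i_{k+1}}$. Then $u\ne0$, and therefore $1+\langle Ru,u\rangle<0$.

The matrix $A+uu^\ast$ has at least $k$ and at most $k+1$ eigenvalues greater than $b'$. The identity
$$
\det(A+uu^\ast-b'I)=\big(1+\langle Ru,u\rangle\big)\det(A-b'I)
$$
shows that the two determinants have opposite signs. So this number is $k+1$. Finally, by the Sherman--Morrison formula,
$$
\tr(A+uu^\ast-b'I)^{-1}=\tr R-\frac{\|Ru\|^2}{1+\langle Ru,u\rangle}\le\tr R+\Delta\le-4n.\qedhere
$$
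\end{proof}

From now on $D$ is convex and $n\ge27$. Fix a maximal $2n$-frame $\ell_1,\dots,\ell_{2n}$ in $D^\circ$ and coordinates as in \eqref{frame}. By Lemma \ref{exch} and \eqref{sep},
\begin{equation}\label{ball}
|\ell(z)|\le\|z\|\quad(\ell\in D^\circ),\qquad\BB_n\subset D.
\end{equation}
Put $r=\lfloor n/4\rfloor$. Since $9r\ge2n$, we can split $\{1,\dots,2n\}$ into disjoint sets $I_1,\dots,I_r$ with at most nine elements each. With the indices $i_k$ from Lemma \ref{rinv}, define
$$
\mu_k:=\frac34\ell_{i_k}+\frac1{36}\sum_{i\in I_k}\ell_i,\qquad\ell_i':=\frac{36\mu_k-\ell_i}{35}\quad(i\in I_k).
$$
Set $\mu=(\mu_1,\dots,\mu_r):\CC^n\to\CC^r$ and $W=\ker\mu$. The first term of $\mu_k$ makes $\mu$ well conditioned. The second one confines every $\ell_i$ to a strip on each fiber of $\mu$ in $D$. More precisely, the following holds.

\begin{Lemma}\label{base}
All the functionals $\mu_k$ and $\ell_i'$ belong to $D^\circ$. For every $y\in\CC^r$ there is $z\in W^\bot$ with $\mu(z)=y$ and $\|z\|\le6\|y\|$. In particular, $\dim W=n-r$.
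\end{Lemma}

\begin{proof}
Each $\mu_k$ and each $\ell_i'$ is a combination of the $\ell_j$ with non-negative coefficients whose sum is at most $1$. This gives the first assertion. By Lemma \ref{rinv} and \eqref{synth}, the adjoint of $\mu$ satisfies
$$
\|\mu^\ast t\|\ge\frac34\Big\|\sum_kt_ku_{i_k}\Big\|-\frac1{36}\Big\|\sum_k\sum_{i\in I_k}t_ku_i\Big\|
\ge\Big(\frac3{4\sqrt8}-\frac1{12}\Big)\|t\|\ge\frac{\|t\|}6.
$$
So all $r$ singular values of $\mu$ are at least $1/6$, and the other assertions follow.
\end{proof}

For $\ell\in D^\circ$ one has $\Ree(1-\ell/2)>1/2$ on $D$. Using the principal branch of the logarithm, we may therefore define holomorphic functions on $D$ by
$$
g_i:=\log(1-\ell_i'/2)-\log(1-\ell_i/2),\qquad h_k:=7+\log(1-\mu_k/2).
$$
Let $\Pi$ be the orthogonal projection onto $W$, and put
$$
G:=\Pi\Big(\sum_{i=1}^{2n}g_iu_i\Big):D\to W,\qquad Q:=\frac1{49r}\sum_{k=1}^rh_k^2.
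$$
Note that $G(0)=0$ and that $Q(z)$ depends only on $\mu(z)$.

The map $G$ is injective on the fibers of $\mu$, for the same reason as in the classical Noshiro--Warschawski criterion.

\begin{Lemma}\label{mono}
Let $z,z+v\in D$, where $v\in W\setminus\{0\}$. Then
$$
\Ree\langle G(z+v)-G(z),v\rangle>0.
$$
If $z,z+v\in\BB_n$, then the left-hand side is at least $\|v\|^2/3$.
\end{Lemma}

\begin{proof}
Since $\mu(v)=0$, we have $\ell_i'(v)=-\ell_i(v)/35$. Also $\langle\Pi u_i,v\rangle=\overline{\ell_i(v)}$. Hence, for $\zeta\in D$,
$$
\langle G'(\zeta)v,v\rangle=\sum_{i=1}^{2n}|\ell_i(v)|^2\left(\frac1{2-\ell_i(\zeta)}+\frac1{35(2-\ell_i'(\zeta))}\right).
$$
Both fractions have positive real part. If $\zeta\in\BB_n$, then $|\ell_i(\zeta)|<1$ by \eqref{ball}, and the real part of the first fraction exceeds $1/3$. It remains to use \eqref{frame} and to integrate over the segment from $z$ to $z+v$.
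\end{proof}

The map $G$ need not be bounded. However, its growth is controlled by a function which is constant on the fibers.

\begin{Lemma}\label{growth}
On $D$ one has $\Ree Q>0$ and $\|G\|^2\le441\,r\,|Q|$.
\end{Lemma}

\begin{proof}
Fix a point of $D$ and $i\in I_k$. Let $x$, $x'$ and $\xi$ be the values at this point of $1-\ell_i/2$, $1-\ell_i'/2$ and $1-\mu_k/2$, respectively. Their real parts exceed $1/2$, and $x+35x'=36\xi$. Therefore
$$
\Big|\frac x{x'}\Big|\le72|\xi|+35\le142|\xi|,\qquad\Big|\frac{x'}x\Big|\le\frac{72|\xi|+1}{35}\le142|\xi|.
$$
Put $\tau=\log|\xi|>-1$. As $142<e^5$, we get $|\Ree g_i|<5+\tau$. Moreover, $|\Imm g_i|<\pi$ and $|\Imm h_k|<\pi/2$. Since
$$
(7+\tau)^2-(5+\tau)^2=24+4\tau>20>5\pi^2/4,
$$
it follows that
$$
|g_i|^2<(5+\tau)^2+\pi^2<(7+\tau)^2-\pi^2/4<\Ree(h_k^2).
$$
In particular, $\Ree(h_k^2)>0$ for every $k$, so $\Ree Q>0$. By \eqref{synth},
$$
\|G\|^2\le\sum_{i=1}^{2n}|g_i|^2\le9\sum_{k=1}^r\Ree(h_k^2)=441\,r\Ree Q.\qedhere
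$$
\end{proof}

Now we can write down the embedding. Let $\sqrt Q$ be the principal square root, and equip $\CC^r\times W\cong\CC^n$ with the product Euclidean structure. Define
$$
F:=\left(\frac{20\mu_1}{2-\mu_1},\dots,\frac{20\mu_r}{2-\mu_r},\ \frac G{\sqrt Q}\right):D\to\CC^r\times W.
$$

\begin{Proposition}\label{emb}
The map $F$ is holomorphic and injective, $F(0)=0$, and
$$
0.15\,\BB_n\subset F(D)\subset14.5\sqrt n\,\BB_n.
$$
\end{Proposition}

\begin{proof}
It is clear that $F$ is holomorphic and $F(0)=0$. Suppose that $F(z)=F(z')$. The first $r$ components show that $\mu(z)=\mu(z')$. Then $Q(z)=Q(z')$, and so $G(z)=G(z')$. Since $z'-z\in W$, Lemma \ref{mono} gives $z=z'$.

We have $|\mu_k/(2-\mu_k)|<1$ on $D$, because $\mu_k\in D^\circ$. Together with Lemma \ref{growth} this yields
$$
\|F\|^2<400r+441r=29^2r\le14.5^2n.
$$

It remains to prove the first inclusion. Let $\omega\in\CC^r$ and $w\in W$ have norms less than $0.15$. Put $y_k=2\omega_k/(20+\omega_k)$. Then $20y_k/(2-y_k)=\omega_k$ and $\|y\|<1/60$. By Lemma \ref{base}, there is $z_0\in W^\bot$ with $\mu(z_0)=y$ and $\|z_0\|<0.1$. We look for a solution of $F(z)=(\omega,w)$ of the form $z=z_0+v$, $v\in W$. This amounts to the equation
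\begin{equation}\label{fiber}
G(z_0+v)=w',\qquad\text{where }w':=w\sqrt{Q(z_0)}.
\end{equation}

On the disc $|a|\le0.1$ the derivative of $\log(1-a/2)$ has modulus at most $1/1.9$. By \eqref{ball}, the numbers $\ell_i(z_0)$, $\ell_i'(z_0)$ and $y_k$ lie in this disc. Hence $|h_k(z_0)|\le7+1/60$, which implies that $\|w'\|<0.16$. Further, $\ell_i-\ell_i'=\frac{36}{35}(\ell_i-\mu_k)$ for $i\in I_k$, and so
$$
|g_i(z_0)|\le|\ell_i(z_0)-y_k|,\quad i\in I_k.
$$
Using \eqref{synth}, \eqref{frame} and the fact that each $I_k$ has at most nine elements, we obtain
$$
\|G(z_0)\|\le\|z_0\|+3\|y\|<0.15.
$$
Thus $\|G(z_0)-w'\|<0.31$.

Let $U=\{v\in W:\|v\|\le0.99\}$. Since $z_0$ is orthogonal to $W$, we have $z_0+U\subset\BB_n\subset D$. If $v\in W$ and $\|v\|=0.99$, then by Lemma \ref{mono},
$$
\Ree\langle G(z_0+v)-w',v\rangle\ge\frac{\|v\|^2}3-0.31\|v\|>0.
$$
So the continuous vector field $v\mapsto G(z_0+v)-w'$ points outward on the boundary of the ball $U$. By Brouwer's theorem it vanishes somewhere in $U$. This solves \eqref{fiber}.
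\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound was proved in section 2, and the bound for $\widetilde\kappa_n$ is contained in Proposition \ref{poly}. Let $D$ be convex and $q\in D$; we may assume that $q=0$. If $n\le26$, then $2n+\sqrt n<100\sqrt n$ and Proposition \ref{poly} applies. If $n\ge27$, then Proposition \ref{emb} gives
$$
\sigma_D(0)\ge\frac{0.15}{14.5\sqrt n}>\frac1{100\sqrt n}.\qedhere
$$
\end{proof}

\noindent{\bf Remark.} Every bounded homogeneous domain is biholomorphic to a Siegel domain \cite{VGP}, which is convex and contains no complex lines. So the bound $1/(100\sqrt n)$ holds for all bounded homogeneous domains in $\CC^n$. For a general $\CC$-convex domain the construction of $F$ breaks down: the set $D^\ast$ need not be convex, and we have no bound for the arguments of the functions $1-\ell$, $\ell\in D^\ast$.
\smallskip

Finally, the ball may be replaced by an arbitrary convex model, at the cost of one more factor $\sqrt n$. The order $1/n$ below corresponds to the diameter of the Banach--Mazur compactum, which is of order $n$ by Gluskin's theorem \cite{Glu}. Denote by $k_D$ the Kobayashi distance, normalized by $\tanh k_\DD(0,\zeta)=|\zeta|$.

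\begin{Proposition}
Let $D_1,D_2\subset\CC^n$ be convex domains containing no complex lines, and let $q_j\in D_j$. Then there is an injective holomorphic map $f:D_1\to D_2$ with $f(q_1)=q_2$ and
$$
f(D_1)\supset\Big\{z\in D_2:\tanh k_{D_2}(q_2,z)<\frac1{300n}\Big\}.
$$
\end{Proposition}

\begin{proof}
Let $q_2=0$, and choose coordinates \eqref{frame} for a maximal $2n$-frame in $D_2^\circ$. Then $\BB_n\subset D_2$ by Lemma \ref{exch} and \eqref{sep}. The proof of Theorem \ref{main} provides an injective holomorphic map $f:D_1\to\BB_n$ with $f(q_1)=0$ whose image contains the ball of radius $1/(100\sqrt n)$ about $0$.

Let $\tanh k_{D_2}(0,z)<\rho:=1/(300n)$. The functions $\ell_i/(2-\ell_i)$ map $D_2$ into $\DD$ and vanish at $0$, so their moduli at $z$ are less than $\rho$. Hence $|\ell_i(z)|<2\rho/(1-\rho)$ for all $i$, and
$$
\|z\|<\frac{2\rho\sqrt{2n}}{1-\rho}<\frac1{100\sqrt n}.\qedhere
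$$
\end{proof}

\end{document}
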